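\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\interval}[2]{\,{]}{#1},{#2}{[}\,}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}

\title{Root graded groups of rank \(2\) and free nonassociative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Root graded groups of irreducible type and rank \(\geq 3\) are coordinatised by algebraic structures that form explicit varieties. We study the same problem in rank \(2\). We prove that every free nonassociative unital ring coordinatises an \(\mathsf A_2\)-graded group. Hence the coordinate rings of such groups need not be alternative, and they generate the variety of all unital rings. The class of these rings is a quasivariety that is not finitely axiomatizable. For rings with a degree function and invertible elements of degree \(0\) we give an exact criterion for membership in it. We also show that the coordinatising structures do not form a variety for any of the types \(\mathsf A_2\), \(\mathsf B_2\), \(\mathsf G_2\). The groups are constructed by an existence theorem common to the three types.
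\end{abstract}

\section{Introduction}

The commutator formula of a Chevalley group of rank at least \(2\) remembers the ring over which the group is defined. A root graded group is an abstract group with root subgroups, commutator relations and Weyl elements of the same kind. Its root subgroups and commutator maps form an algebraic structure, and the basic problem is to find out which structures occur.

In rank \(\geq 3\) this problem is solved. Following the work of Z.~Shi \cite{shi} and T.~Wiedemann \cite{wiedemann}, E.~Voronetsky \cite{voronetsky} showed for all irreducible types other than \(\mathsf H_3\) and \(\mathsf H_4\) that these structures are exactly the members of an explicit variety. The two remaining types were settled by L.~Berg and T.~Wiedemann \cite{berg-wiedemann}.

Much less is known in rank \(2\). J.~Faulkner proved that every \(\mathsf A_2\)-graded group is coordinatised by a nonassociative unital ring \cite[\S 13.3]{faulkner-book}, and that every alternative ring occurs \cite[\S 3]{faulkner-stable}, \cite[appendix]{faulkner-barb}. Under additional stability and thickness assumptions the ring has to be alternative, see the work of B.~M\"uhlherr and R.~Weiss \cite{mw-rank2, mw-triangles}. Whether other rings occur in general is recorded as an open question in \cite[preface and \S 5.1]{wiedemann}. For \(\mathsf G_2\), T.~De Medts and T.~Wiedemann \cite{demedts-wiedemann} recently constructed a graded group from every cubic norm structure.

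The goal of this paper is to answer the question about \(\mathsf A_2\) and to find out what remains of the main theorem of \cite{voronetsky} in rank \(2\). Let us call a unital ring \textit{realizable} if it coordinatises an \(\mathsf A_2\)-graded group. We prove the following.
\begin{itemize}
\item All free nonassociative unital rings are realizable. So every unital ring is a factor-ring of a realizable one, and no identity, in particular no alternative law, holds in all realizable rings (theorem \ref{free}).
\item If a ring has a degree function and its elements of degree \(0\) are left invertible, then it is realizable if and only if the Moufang identities hold whenever the repeated variable has degree \(0\) (theorem \ref{criterion}).
\item Realizable rings form a quasivariety that cannot be defined by finitely many first order axioms (theorem \ref{no-basis}).
\item For each of the types \(\mathsf A_2\), \(\mathsf B_2\), \(\mathsf G_2\) the class of coordinatising structures is not closed under homomorphic images (theorem \ref{no-variety}).
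\end{itemize}
Together with \cite{voronetsky}, this shows that for a reduced irreducible crystallographic root system of rank \(\geq 2\) the coordinatising structures form a variety if and only if the rank is at least \(3\). We do not determine the varieties generated by these structures for \(\mathsf B_2\) and \(\mathsf G_2\), and we do not treat the non-crystallographic dihedral types.

Earlier existence theorems realize the group by automorphisms of a Lie algebra or of a similar nilpotent object, and the construction of this object needs identities such as the alternative laws. We use geometry instead. By a theorem of C.~Soul\'e \cite{soule}, see also \cite{margaux}, a simply connected Chevalley group over \(k[t]\) acts on its Bruhat--Tits building with a sector as a strict fundamental domain. In rank \(2\) the stabilizers of the points of this sector can be written down without any associativity. We glue the group from these stabilizers and deduce from non-positive curvature that nothing collapses. Non-positively curved complexes of groups have been used before to construct buildings, for example by J.~Essert \cite{essert}.

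The paper is organized as follows. In \S 2 we recall definitions and the graph associated with a sequence of root subgroups. The existence theorem is proved in \S 3. In \S 4 we apply it to \(\mathsf A_2\)-graded groups, and \S 5 is about axioms for their coordinate rings. Finally, \S 6 deals with \(\mathsf B_2\) and \(\mathsf G_2\).

\section{Root graded groups of rank \(2\)}

We write \(\up gh = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\). Let \(\Phi\) be a root system of type \(\mathsf A_2\), \(\mathsf B_2\), or \(\mathsf G_2\), considered as a set of linear forms on a Euclidean plane \(E\). Fix a positive system \(\Pi\) with the base \(\alpha_1, \alpha_2\), and let \(W\) be the Weyl group. For linearly independent roots let \(\interval\alpha\beta = \Phi \cap (\mathbb R_{>0}\alpha + \mathbb R_{>0}\beta)\). Products over roots from an open half-plane are taken in the angular order, and products over \(\interval\alpha\beta\) go from \(\alpha\) to \(\beta\).

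A group \(G\) with subgroups \((G_\alpha)_{\alpha \in \Phi}\) has \textit{\(\Phi\)-commutator relations} if \([G_\alpha, G_\beta] \leq \langle G_\gamma \mid \gamma \in \interval\alpha\beta\rangle\) for linearly independent \(\alpha\), \(\beta\), and the product map \(\prod_{\alpha \in w\Pi} G_\alpha \to G\) is injective for every \(w \in W\). The image of this map is a subgroup \(G_{w\Pi}\). By \cite[lemma 1]{voronetsky} this agrees with the definition used there. The group is \textit{\(\Phi\)-graded} if for every \(\alpha\) it has a \textit{Weyl element} \(n \in G_\alpha G_{-\alpha} G_\alpha\) with \(\up n{G_\beta} = G_{s_\alpha\beta}\) for all \(\beta\).

Following \cite[\S 3]{voronetsky}, a \textit{\((\Phi, \varnothing)\)-ring} \(P\) is a family of groups \(P_\alpha\) and maps \(C_{\alpha\beta}^\gamma \colon P_\alpha \times P_\beta \to P_\gamma\) for \(\gamma \in \interval\alpha\beta\), subject to the following condition. For every \(w \in W\) there is a group with homomorphisms \(t_\alpha\) from \(P_\alpha\), \(\alpha \in w\Pi\), in which every element is uniquely a product \(\prod_{\alpha \in w\Pi} t_\alpha(p_\alpha)\) and
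\begin{equation}\label{comm}
[t_\alpha(p), t_\beta(q)] = \prod_{\gamma \in \interval\alpha\beta} t_\gamma\bigl(C_{\alpha\beta}^\gamma(p, q)\bigr).
\end{equation}
This group is presented by the groups \(P_\alpha\) and the relations \eqref{comm}. The root subgroups of a group with \(\Phi\)-commutator relations form a \((\Phi, \varnothing)\)-ring. We call the \((\Phi, \varnothing)\)-rings arising in this way \textit{realizable}.

We use standard facts about \textit{root data}, or RGD systems, \((G^0, (G^0_\alpha)_\alpha, T)\) \cite[\S 7.8]{abramenko-brown}. Such a \(G^0\) is a \(\Phi\)-graded group in which every non-trivial root element is the middle factor of a Weyl element. Let \(N\) be generated by \(T\) and these Weyl elements. Then \(N / T = W\), the subgroups \(B = G^0_\Pi \rtimes T\) and \(N\) form a BN-pair, \(B\) meets the opposite subgroup \(G^0_{-\Pi} \rtimes T\) in \(T\), and parabolic subgroups have Levi decompositions. The building is a generalized \(m\)-gon, where \(|\Phi| = 2m\), so its girth is \(2m\). The group \(G^0_\Pi\) has exactly one simplex of the standard apartment in each orbit. The stabilizer of this simplex in \(G^0_\Pi\) is the product of the \(G^0_\alpha\) with \(\alpha \in \Pi\) non-negative on it. The same facts hold for root data of types \(\mathsf A_1\) and \(\mathsf A_1 \times \mathsf A_1\).

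The last description makes sense without the negative roots, cf.\ \cite[chapters 7 and 8]{tits-weiss}. Let \(\Psi\) be a root system of rank \(2\), possibly reducible. Let \(\bar U\) be a group with subgroups \(\bar U_\alpha\), \(\alpha \in \Psi^+\), that satisfy the commutator relations and have bijective product map onto \(\bar U\). The lines \(\alpha = 0\) cut \(E\) into chambers and rays. For such a cell \(c\) let \(\bar U_c\) be the product of the \(\bar U_\alpha\) with \(\alpha \geq 0\) on \(c\). The graph \(\Lambda(\bar U)\) has the edge set \(\bigsqcup_c \bar U / \bar U_c\), where \(c\) runs over chambers, and the vertex set \(\bigsqcup_c \bar U / \bar U_c\), where \(c\) runs over rays. The ends of \(g \bar U_c\) are the cosets \(g \bar U_{c'}\) for the two rays \(c'\) bounding \(c\). We say that \(\bar U\) is \textit{anisotropic} if \(\Lambda(\bar U)\) has no cycles of length less than \(|\Psi|\).

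\begin{lemma}\label{aniso}
The group \(\bar U\) is anisotropic in each of the following cases.
\begin{enumerate}
\item There are a root datum \(H\) of type \(\Psi\) and a homomorphism \(\bar U \to H\) embedding every \(\bar U_\alpha\) into \(H_\alpha\).
\item \(\Psi = \mathsf A_2\), the groups \(A = \bar U_{12}\), \(A' = \bar U_{23}\), \(A'' = \bar U_{13}\) are abelian, and the commutator map \(A \times A' \to A''\), \((a, b) \mapsto ab\), has no zero divisors.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case the preimage of \((H_{\Psi^+})_c\) is \(\bar U_c\), by the uniqueness of factorization. So \(\Lambda(\bar U)\) embeds into \(\Lambda(H_{\Psi^+})\), which is the building of \(H\).

In the second case call the formal columns \((1, 0, 0)\), \((a, 1, 0)\), \((c, b, 1)\) points and the formal rows \((0, 0, 1)\), \((0, 1, b)\), \((1, a, c)\) lines, where \(a \in A\), \(b \in A'\), \(c \in A''\). A point lies on a line if their product vanishes. The group \(\bar U\) acts on columns by unitriangular matrices and on rows by their inverses, preserving incidence. The coordinate points, lines, and flags represent the orbits, and their stabilizers are the groups attached to the six rays and six chambers. Hence \(\Lambda(\bar U)\) is the incidence graph.

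It remains to see that distinct lines have at most one common point. For \((1, a, c)\) and \((1, a', c')\) with \(a \neq a'\), a common point has the form \((x, y, 1)\) with \((a - a')\,y = c' - c\). This determines \(y\) and then \(x\). If \(a = a'\), the only common point is \((-a, 1, 0)\). The line \((1, a, c)\) meets \((0, 1, b)\) only in \((ab - c, -b, 1)\), and it meets \((0, 0, 1)\) only in \((-a, 1, 0)\). Two lines with first coordinate \(0\) meet only in \((1, 0, 0)\).
\end{proof}

\section{Existence theorem}

Fix a root datum \(G^0\) of type \(\Phi\) and let \(L_i = \langle T, G^0_{\alpha_i}, G^0_{-\alpha_i}\rangle\). Let \(P\) be a \((\Phi, \varnothing)\)-ring with abelian groups \(P_\alpha\). Denote by \(U\) its group associated with \(\Pi\), and by \(V_i \leq U\) the product of the \(t_\alpha(P_\alpha)\) for \(\alpha \in \Pi \setminus \{\alpha_i\}\). We say that \(P\) is a \textit{filtered extension} of \(G^0\) if it is equipped with the following data.
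\begin{itemize}
\item[(F1)] Exhaustive filtrations \(P_{\alpha, 0} \leq P_{\alpha, 1} \leq \ldots \leq P_\alpha\) such that \((P_{\alpha, 0})_\alpha\) is the \((\Phi, \varnothing)\)-ring of \(G^0\). For distinct \(\alpha, \beta \in \Pi\) we require \(C_{\alpha\beta}^\gamma(P_{\alpha, r}, P_{\beta, s}) \subseteq P_{\gamma, ir + js}\) if \(\gamma = i\alpha + j\beta\) with integers \(i, j > 0\), and \(C_{\alpha\beta}^\gamma = 0\) for the other \(\gamma\).
\item[(F2)] An action of \(N\) on \(P\) extending the conjugation in \(G^0\). An element \(n\) over \(w \in W\) acts by isomorphisms \(P_\alpha \to P_{w\alpha}\) preserving the filtrations and the commutator maps.
\item[(F3)] Actions of \(L_i\) on \(V_i\) by automorphisms, \(i = 1, 2\), such that \(G^0_{\alpha_i}\) acts by conjugation in \(U\) and \(N \cap L_i\) acts as in (F2).
\end{itemize}
Since \(L_i\) is generated by \(G^0_{\alpha_i}\) and \(N \cap L_i\), its action on \(V_i\) extends the conjugation in \(G^0\).

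For real \(r\) put \(P_{\alpha, r} = P_{\alpha, \lfloor r\rfloor}\) if \(r \geq 0\), and \(P_{\alpha, r} = 0\) if \(r < 0\). By (F1), for every \(x \in E\) the product
\[
U_x = \prod_{\alpha \in \Pi} t_\alpha(P_{\alpha, \alpha(x)})
\]
is a subgroup of \(U\). The lines \(\alpha(x) = k\), \(k \in \mathbb Z\), triangulate \(E\), and \(U_x\) depends only on the open cell containing \(x\). The sector \(Q = \{x \mid \alpha_1(x) \geq 0,\ \alpha_2(x) \geq 0\}\) is a subcomplex.

For a vertex \(v \in Q\) the set \(\Phi_v = \{\alpha \mid \alpha(v) \in \mathbb Z\}\) is a root system of rank \(2\), and all triangles at \(v\) have the angle \(2\pi / |\Phi_v|\) there. By (F1), the product \(U_v^-\) of the groups \(t_\alpha(P_{\alpha, \lceil\alpha(v)\rceil - 1})\) is a normal subgroup of \(U_v\). The factor-group \(\bar U_v = U_v / U_v^-\) has unique factorization into the subgroups
\[
P_{\alpha, \alpha(v)} / P_{\alpha, \alpha(v) - 1}, \qquad \alpha \in \Pi \cap \Phi_v.
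\]
We call the filtered extension \textit{anisotropic} if all the groups \(\bar U_v\) are anisotropic.

Now we attach groups to the cells of \(Q\). For \(x \in Q\) let
\[
L_x = \langle T, G^0_\alpha \mid \alpha \in \Phi,\ \alpha(x) = 0\rangle,
\qquad
V_x = \prod_{\alpha(x) > 0} t_\alpha(P_{\alpha, \alpha(x)}),
\qquad
\Gamma_x = V_x \rtimes L_x.
\]
Thus \(\Gamma_0 = G^0\), and \(\Gamma_x = U_x \rtimes T\) for interior points \(x\). If \(x \neq 0\) lies on the wall \(\alpha_i = 0\), then \(L_x = L_i\). In this case \(V_x = U_x \cap V_i\) is invariant under \(G^0_{\alpha_i} \leq U_x\) and under \(N \cap L_i\), so the semidirect product makes sense.

Suppose that \(x\) lies in the closure of the cell of \(y \in Q\). Let
\[
B_{xy} = \Bigl(\prod_{\alpha(x) = 0 < \alpha(y)} G^0_\alpha\Bigr) \rtimes L_y \leq L_x,
\qquad
V_{xy} = \prod_{\alpha(x) > 0} t_\alpha(P_{\alpha, \alpha(y)}) \leq V_x,
\]
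so \(B_{xy}\) is a standard parabolic subgroup of \(L_x\). If \(\alpha(x) = 0\), then \(\alpha(y) < 1\). Hence (F3) identifies \(\Gamma_y\) with the subgroup \(V_{xy} \rtimes B_{xy}\) of \(\Gamma_x\). These embeddings are identical on \(L_y\) and on the root elements, so they are compatible with compositions. We get a simple complex of groups over \(Q\).

For a vertex \(v \in Q\) let \(\Lk(v)\) be the graph with the vertex set \(\bigsqcup_e \Gamma_v / \Gamma_e\) and the edge set \(\bigsqcup_\tau \Gamma_v / \Gamma_\tau\). Here \(e\) and \(\tau\) run over the edges and the triangles of \(Q\) at \(v\).

\begin{lemma}\label{link}
The graph \(\Lk(v)\) is isomorphic to \(\Lambda(\bar U_v)\).
\end{lemma}
\begin{proof}
Let \(\sigma\) run over all edges and triangles of \(E\) at \(v\). They correspond to the rays and chambers of \(\Phi_v\). For \(y \in \sigma\) the group \(U_\sigma = U_y\) contains \(U_v^-\). Its image in \(\bar U_v\) is the product of the root subgroups with \(\alpha(y - v) \geq 0\). So the cells of \(\Lambda(\bar U_v)\) are the elements of \(\bigsqcup_\sigma U_v / U_\sigma\).

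The stabilizer \(W_v\) of \(v\) in \(W\) is the Weyl group of \(L_v\). Each \(\sigma\) equals \(w\tau\) for a unique cell \(\tau \subseteq Q\) at \(v\) and some \(w \in W_v\), unique modulo the stabilizer \(W_\tau\). Let \(n_w \in N \cap L_v\) lie over \(w\). We have \(U_v = V_v \rtimes U^0_v\), where \(U_v^0\) is the product of the \(G^0_\alpha\) with \(\alpha \in \Pi\) and \(\alpha(v) = 0\). The Bruhat decomposition of \(L_v\) gives
\[
\Gamma_v = \bigsqcup_{w \in W_v / W_\tau} U_v\, n_w\, \Gamma_\tau.
\]
Take \(y' \in \tau\) and \(y = wy' \in \sigma\). By (F2) and (F3),
\[
\up{n_w}{V_{vy'}} = \prod_{\alpha(v) > 0} t_\alpha(P_{\alpha, \alpha(y)}).
\]
Also, \(U_v^0 \cap \up{n_w}{B_{vy'}}\) is the product of the \(G^0_\alpha\) with \(\alpha \in \Pi\), \(\alpha(v) = 0\), and \(\alpha(y) \geq 0\). Therefore
\[
U_v \cap \up{n_w}{\Gamma_\tau} = \up{n_w}{V_{vy'}} \rtimes \bigl(U_v^0 \cap \up{n_w}{B_{vy'}}\bigr) = U_\sigma.
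\]
So \(g U_\sigma \mapsto g n_w \Gamma_\tau\) is a bijection on vertices and on edges. It preserves incidence, since the same \(w\) may be used for a triangle and for its sides.
\end{proof}

We need the developability theorem for non-positively curved complexes of groups \cite[II.12.28, III.\(\mathcal C\).4.17]{bridson-haefliger} together with the link condition \cite[II.5.6]{bridson-haefliger}. It applies to a simple complex of groups over a simply connected piecewise Euclidean \(2\)-complex \(Q\) with finitely many shapes of cells. Give each edge of \(\Lk(v)\) the length equal to the corresponding angle, and suppose that no \(\Lk(v)\) has a cycle shorter than \(2\pi\). The theorem says that all \(\Gamma_x\) embed into their colimit \(G\), and that \(G\) acts on a CAT(0) complex \(X\) with the strict fundamental domain \(Q\), the stabilizers \(\Gamma_x\), and the links \(\Lk(v)\).

\begin{theorem}\label{exist}
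Let \(\Phi\) be of type \(\mathsf A_2\), \(\mathsf B_2\), or \(\mathsf G_2\), and let \(P\) be an anisotropic filtered extension of a root datum \(G^0\) of type \(\Phi\). Then \(P\) is the \((\Phi, \varnothing)\)-ring of a \(\Phi\)-graded group \(G \geq G^0\) such that \(G_\Pi \cap G_{-\Pi} = 1\).
\end{theorem}
\begin{proof}
The edges of \(\Lk(v)\) have length \(2\pi / |\Phi_v|\). By lemma \ref{link} the developability theorem applies, and we take its \(G\) and \(X\).

For \(\alpha \in \Pi\) and an integer \(r \geq 0\), the set \(\{x \in Q \mid \alpha(x) \geq r\}\) is a connected subcomplex. All its groups \(\Gamma_x\) contain \(t_\alpha(P_{\alpha, r})\), so their embeddings into \(G\) agree on this subgroup. In the same way they agree on \(T\), and along the wall \(\alpha_i = 0\) they agree on \(L_i\). Every finite subset of \(U \rtimes T\) lies in \(\Gamma_x\) for some interior point \(x\), and every finite subset of \(V_i \rtimes L_i\) lies in \(\Gamma_x\) for some \(x\) on the wall. We obtain compatible embeddings of \(G^0\), \(U \rtimes T\), and \(V_i \rtimes L_i\) into \(G\).

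Let \(n \in N\) lie over \(w\). We claim that
\begin{equation}\label{transport}
\up n{t_\alpha(p)} = t_{w\alpha}(np)
\end{equation}
holds in \(G\) whenever \(\alpha, w\alpha \in \Pi\). This is clear for \(n \in T\), and it holds for \(n \in N \cap L_i\) by (F3). The general case follows from a reduced decomposition of \(w\), since all its right segments take \(\alpha\) to positive roots.

Consequently, \eqref{transport} with arbitrary \(n \in N\) and \(\alpha \in \Pi\) consistently defines injective homomorphisms \(t_\gamma \colon P_\gamma \to G\) for all \(\gamma \in \Phi\). Then \eqref{transport} holds for all roots, and \(t_\gamma(P_{\gamma, 0}) = G^0_\gamma\). Any two linearly independent roots lie in some \(w\Pi\). So the relations \eqref{comm} and the uniqueness of factorization follow from those in \(U\) by conjugation and (F2). By \eqref{transport}, the Weyl elements of \(G^0\) lying in \(N\) are Weyl elements of \(G\).

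Finally, let \(n_0 \in N\) lie over the longest element \(w_0\), so that \(G_{-\Pi} = \up{n_0}U\). Define \(\rho \in Q\) by \(\alpha_1(\rho) = \alpha_2(\rho) = 1\); then \(w_0\rho = -\rho\). The retraction \(X \to Q\) does not increase distances, so \(\mathbb R_{\geq 0}\rho\) and \(n_0(\mathbb R_{\geq 0}\rho)\) are geodesic rays in \(X\). Their directions at \(0\) are opposite points of the standard apartment of \(\Lk(0)\), which is the building of \(G^0\). Hence their union is a geodesic line.

An element \(g \in U \cap \up{n_0}U\) fixes \(r\rho\) and \(n_0(r\rho)\) for large \(r\), so it fixes the segment between these points. For small \(r > 0\) we have \(\Gamma_{r\rho} = B\). Thus \(g \in B \cap \up{n_0}B = T\). Since \(T \cap U = 1\), we get \(g = 1\).
\end{proof}

\section{\(\mathsf A_2\)-graded groups}

From now on rings are unital and not necessarily associative, and \([x, y, z] = (xy)z - x(yz)\). A ring \(R\) defines an \((\mathsf A_2, \varnothing)\)-ring with \(P_{ij} = R\) for \(1 \leq i \neq j \leq 3\) and with the Steinberg relations
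\[
[t_{ij}(x), t_{jk}(y)] = t_{ik}(xy),
\qquad
[t_{ij}(x), t_{ik}(y)] = [t_{ji}(x), t_{ki}(y)] = 1
\]
for distinct \(i\), \(j\), \(k\).

Suppose that a group \(G\) has injective homomorphisms \(t_{ij} \colon R \to G\) satisfying these relations. If \(t_{12}(a)\, t_{13}(c)\, t_{23}(b) = 1\), then commutators with \(t_{23}(1)\) and \(t_{12}(1)\) give \(a = b = 0\), so \(c = 0\). Hence \(G\) has \(\mathsf A_2\)-commutator relations. By lemma \ref{unit} below with \(u = v = 1\), it is even \(\mathsf A_2\)-graded. Thus \(R\) coordinatises an \(\mathsf A_2\)-graded group if and only if its \((\mathsf A_2, \varnothing)\)-ring is realizable, that is, if and only if the maps \(t_{ij}\) into the Steinberg group \(\mathrm{St}(3, R)\) are injective. Realizable rings are closed under subrings, products, and ultraproducts, so they form a quasivariety.

We identify \(t_{13}(x)\, t_{23}(y)\) with the column \((x, y)\), and \(t_{31}(p)\, t_{32}(q)\) with the row \((p, q)\). Conjugation acts on them by
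\begin{equation}\label{action}
\begin{aligned}
t_{12}(a) &\colon\ (x, y) \mapsto (x + ay, y), & (p, q) &\mapsto (p, q - pa),\\
t_{21}(a) &\colon\ (x, y) \mapsto (x, y + ax), & (p, q) &\mapsto (p - qa, q).
\end{aligned}
\end{equation}
We say that \(u \in R\) is a \textit{Moufang element} if for all \(x, y \in R\)
\begin{equation}\label{moufang}
(ux)(yu) = (u(xy))u,
\quad
u(x(uy)) = ((ux)u)y,
\quad
((xu)y)u = x((uy)u).
\end{equation}
In particular, such an element satisfies \([u, u, x] = [x, u, u] = 0\). The next lemma is a version of the classical derivation of the Moufang identities from Weyl elements, cf.\ \cite{faulkner-book, tits-weiss}.

\begin{lemma}\label{unit}
Let \(R\) be realized in \(G\). Suppose that \(u, v \in R\) are neither left nor right zero divisors and \(vu = 1\). Then \(v(ux) = u(vx) = (xu)v = (xv)u = x\) for all \(x\), and \(u\) is a Moufang element. Conjugation by \(n = t_{12}(u)\, t_{21}(-v)\, t_{12}(u)\) acts as
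\begin{equation}\label{weyl}
\begin{aligned}
t_{13}(x) &\mapsto t_{23}(-vx), & t_{31}(x) &\mapsto t_{32}(-xu), & t_{12}(x) &\mapsto t_{21}(-(vx)v),\\
t_{23}(x) &\mapsto t_{13}(ux), & t_{32}(x) &\mapsto t_{31}(xv), & t_{21}(x) &\mapsto t_{12}(-(ux)u).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Let \(f = t_{12}(u)\) and \(g = t_{21}(-v)\). By \eqref{action} and \(vu = 1\) we have \(\up n{t_{13}(u)} = t_{23}(-1)\) and \(\up n{t_{32}(1)} = t_{31}(v)\). Since \(f = [t_{13}(u), t_{32}(1)]\), it follows that \(\up nf = g\), that is, \(fgf = gfg\). Applying both sides to the column \((0, x)\) and to the row \((x, 0)\), we get
\[
u\,(x - v(ux)) = 0, \qquad (x - (xu)v)\,u = 0.
\]
So \(v(ux) = x = (xu)v\). Substituting \(vx\) and \(xv\) for \(x\) and cancelling \(v\), we get \(u(vx) = x = (xv)u\).

The first two columns of \eqref{weyl} now follow from \eqref{action}. The third one follows from \(t_{12}(x) = [t_{13}(x), t_{32}(1)]\) and \(t_{21}(x) = [t_{23}(x), t_{31}(1)]\). Conjugating the relations for \([t_{23}(x), t_{31}(y)]\), \([t_{21}(x), t_{13}(uy)]\), and \([t_{32}(xu), t_{21}(y)]\) by \(n\) gives the three identities \eqref{moufang}.
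\end{proof}

Recall Faulkner's theorem that every alternative ring is realizable \cite[\S 3]{faulkner-stable}, \cite[appendix]{faulkner-barb}. Lemma \ref{unit} gives a partial converse.

\begin{lemma}\label{fin-dim}
A finite-dimensional algebra over an infinite field is realizable if and only if it is alternative.
\end{lemma}
\begin{proof}
For \(u\) in a Zariski neighborhood of \(1\), the equation \(vu = 1\) has a unique solution depending rationally on \(u\), and neither \(u\) nor \(v\) is a zero divisor. If the algebra is realizable, then \eqref{moufang} holds for a dense set of \(u\), hence for all \(u\).
\end{proof}

As in \cite{cohn}, a \textit{degree function} on a non-zero ring \(R\) is a map \(\deg \colon R \to \mathbb N_0 \cup \{-\infty\}\) that takes the value \(-\infty\) exactly at \(0\) and satisfies
\[
\deg(x - y) \leq \max(\deg x, \deg y), \qquad \deg(xy) = \deg x + \deg y.
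\]

\begin{theorem}\label{criterion}
Let \(R\) be a ring with a degree function in which all elements of degree \(0\) are left invertible. Then \(R\) is realizable if and only if all elements of degree \(0\) are Moufang elements. In this case \(R\) coordinatises an \(\mathsf A_2\)-graded group with \(G_\Pi \cap G_{-\Pi} = 1\).

In particular, an algebra over a field is realizable if it has a degree function whose elements of degree \(0\) are precisely the non-zero scalars.
\end{theorem}
\begin{proof}
The ring \(R\) has no zero divisors, so the necessity follows from lemma \ref{unit}.

Conversely, suppose that the subring \(D = \{x \mid \deg x \leq 0\}\) consists of Moufang elements. Replacing \(u\) by \(u + 1\) in the first identity \eqref{moufang} gives \([u, x, y] = [x, y, u]\) for \(u \in D\) and \(x, y \in R\). Together with \([u, u, x] = [x, u, u] = 0\), this shows that the associator is alternating on triples with two entries from \(D\). Therefore the split null extension
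\[
S = D \oplus R\eps, \qquad (a + x\eps)(b + y\eps) = ab + (ay + xb)\,\eps,
\]
is an alternative ring. By Faulkner's theorem it is realized in \(\mathrm{St}(3, S)\).

Every non-zero \(u \in D\) has a left inverse \(v \in D\), and these two elements are not zero divisors in \(S\). So lemma \ref{unit} applies to them in \(S\), with any permutation of the indices. In particular, \(v = u^{-1}\) is a two-sided inverse, and the inverse properties from that lemma hold for \(x \in R\).

Let \(G^0 \leq \mathrm{St}(3, S)\) be generated by all \(t_{ij}(D)\). Let \(N\) be generated by the Weyl elements \(t_{ij}(u)\, t_{ji}(-u^{-1})\, t_{ij}(u)\) for non-zero \(u \in D\), and let \(T\) be the kernel of \(N \to W\). This is a root datum. The only axiom left to check is that \(t_{21}(D)\) and \(t_{32}(D)\) are not contained in \(G^0_\Pi\). It holds because \(G^0_\Pi\) centralizes \(t_{13}(1)\), while these two subgroups do not.

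Filter \(P_{ij} = R\) by the degree, so that (F1) holds. The group \(N\) acts by conjugation on the family of subgroups \(t_{ij}(R\eps) \cong R\), and we take this as its action on \(P\). The generators act by the formulae \eqref{weyl}, so they preserve degrees and extend the conjugation on the subgroups \(t_{ij}(D)\). The substitution \eqref{weyl} also preserves the six non-trivial Steinberg relations over \(R\). Three of them become the identities \eqref{moufang} for \(u\), as in lemma \ref{unit}, and the other three become these identities for \(u^{-1}\). This proves (F2). For (F3) we use the conjugation action of \(L_1\) on \(t_{13}(R\eps)\, t_{23}(R\eps) \cong V_1\), and that of \(L_2\) on \(t_{12}(R\eps)\, t_{13}(R\eps) \cong V_2\).

Let \(\mathrm{gr}_r = P_{ij, r} / P_{ij, r - 1}\). For every vertex \(v \in Q\) we have \(\Phi_v = \Phi\), and the commutator map in \(\bar U_v\) is the multiplication
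\[
\mathrm{gr}_r \times \mathrm{gr}_s \to \mathrm{gr}_{r + s}, \qquad r = \alpha_1(v),\ s = \alpha_2(v).
\]
It has no zero divisors, since the degree is additive. It remains to apply lemma \ref{aniso} and theorem \ref{exist}.
\end{proof}

\begin{theorem}\label{free}
The free nonassociative unital ring on any set of generators is realizable. Hence every ring is a factor-ring of a realizable ring, and the variety generated by the coordinate rings of \(\mathsf A_2\)-graded groups is the variety of all unital rings.
\end{theorem}
\begin{proof}
The free ring is a subring of the free nonassociative \(\mathbb Q\)-algebra. A nonassociative word of length \(\geq 2\) is a product of two non-empty words in a unique way. So products of non-zero homogeneous elements are non-zero, and the total degree is a degree function. Now apply theorem \ref{criterion}.
\end{proof}

\begin{example}
Let \(k\) be a field. Define a multiplication on the vector space \(k[t]\) with the unit \(1\) by \(t^i * t^j = c_{ij} t^{i + j} + f_{ij}\) for \(i, j \geq 1\), where \(c_{ij} \in k^*\) and \(\deg f_{ij} < i + j\) are arbitrary. The resulting ring is realizable. It is not even power-associative if \(c_{12} \neq c_{21}\).
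\end{example}

\section{Axioms for realizable rings}

Although realizable rings satisfy no non-trivial identities, they satisfy many implications between equations. We show that these implications need arbitrarily many variables.

Let \(n \geq 3\) be odd. Take letters \(a_i\), \(p_i\), \(p'_i\), \(q_i\), \(q'_i\) for \(1 \leq i \leq n\), and put \(p_i = p'_i = q_i = q'_i = 0\) for \(i \in \{0, n + 1\}\). Consider the relations
\begin{equation}\label{chain}
\begin{aligned}
a_i p_i &= p_{i + 1} - p_{i - 1}, & q_i a_i &= q_{i - 1} - q_{i + 1}, & p'_1 q'_1 &= p_1 q_1,\\
a_i p'_i &= p'_{i + 1} - p'_{i - 1}, & q'_i a_i &= q'_{i - 1} - q'_{i + 1}. &&
\end{aligned}
\end{equation}
Let \(R_n\) be the \(\mathbb Q\)-algebra whose basis consists of \(1\) and all nonassociative words in these letters that have no left hand side of \eqref{chain} as a subword. The product of two basic words is their concatenation, unless this is a left hand side of \eqref{chain}. In that case it is the corresponding right hand side.

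\begin{lemma}\label{rn-bad}
The ring \(R_n\) is not realizable.
\end{lemma}
\begin{proof}
Suppose that it is realized in \(G\). Let \(g = g_n \cdots g_1\), where \(g_i = t_{21}(a_i)\) for odd \(i\) and \(g_i = t_{12}(a_i)\) for even \(i\). By \eqref{action} and \eqref{chain}, the successive factors transform the column \((p_1, 0)\) and the row \((0, q_1)\) as follows:
\begin{align*}
(p_1, p_0) &\mapsto (p_1, p_2) \mapsto (p_3, p_2) \mapsto \ldots \mapsto (p_n, p_{n + 1}) = (p_n, 0),\\
(q_0, q_1) &\mapsto (q_2, q_1) \mapsto (q_2, q_3) \mapsto \ldots \mapsto (q_{n + 1}, q_n) = (0, q_n).
\end{align*}
Taking the commutator, we get \(\up g{t_{12}(p_1 q_1)} = t_{12}(p_n q_n)\). Similarly, \(\up g{t_{12}(p'_1 q'_1)} = t_{12}(p'_n q'_n)\). Hence \(p_n q_n = p'_n q'_n\), but these are distinct basic words.
\end{proof}

\begin{lemma}\label{rn-good}
Every subring of \(R_n\) with fewer than \(n\) generators is realizable.
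\end{lemma}
\begin{proof}
Let \(S\) be the unital \(\mathbb Q\)-subalgebra with the same generators. The basic words other than \(1, a_1, \ldots, a_n\) span an ideal, and the factor-algebra by it is \(\mathbb Q \oplus \mathbb Q^n\) with zero multiplication on \(\mathbb Q^n\). The image of \(S\) there has dimension at most \(n\). So there is \(j\) with \(a_j \notin S\), that is, \(S \cap (\mathbb Q + \mathbb Q a_j) = \mathbb Q\).

Give \(a_j\) the weight \(1\), the other \(a_i\) the weight \(2\), and \(p_i\), \(p'_i\), \(q_i\), \(q'_i\) the weight \(2n - 2|i - j| \geq 2\). The weight of a word is the sum of the weights of its letters. Let \(\deg x\) be the largest weight of a basic word occurring in \(x\). By theorem \ref{criterion} it suffices to check that \(\deg(xy) = \deg x + \deg y\) for non-scalar \(x, y \in S\).

Let \(b\) and \(c\) be basic words different from \(1\). By \eqref{chain} we always have \(\deg(bc) \leq \deg b + \deg c\). If \(b, c \neq a_j\), then equality holds, and the top weight part of \(bc\) is a single basic word up to sign. Distinct pairs \((b, c)\) give distinct top words, except for the following couples of pairs, as far as their indices lie between \(1\) and \(n\):
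\begin{gather*}
\{(a_{j - 1}, p_{j - 1}), (a_{j + 1}, p_{j + 1})\}, \qquad \{(a_{j - 1}, p'_{j - 1}), (a_{j + 1}, p'_{j + 1})\},\\
\{(q_{j - 1}, a_{j - 1}), (q_{j + 1}, a_{j + 1})\}, \qquad \{(q'_{j - 1}, a_{j - 1}), (q'_{j + 1}, a_{j + 1})\},\\
\{(p_1, q_1), (p'_1, q'_1)\}.
\end{gather*}

Let \(I\) and \(J\) be the sets of basic words of top weight in \(x\) and \(y\). They do not contain \(a_j\), since \(a_j\) is the only word of weight \(1\) and \(x, y \notin \mathbb Q + \mathbb Q a_j\). If \(\deg(xy) < \deg x + \deg y\), then every pair from \(I \times J\) belongs to a couple contained in \(I \times J\). Take such a couple \(\{(b, c), (b', c')\}\). The pair \((b, c')\) also lies in \(I \times J\), but it belongs to no couple from the list. This is a contradiction.
\end{proof}

\begin{theorem}\label{no-basis}
The quasivariety of realizable rings cannot be defined by universal sentences in a bounded number of variables. It cannot be defined by finitely many first order sentences.
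\end{theorem}
\begin{proof}
A universal sentence in fewer than \(n\) variables that holds in all realizable rings also holds in \(R_n\), by lemma \ref{rn-good}. So the first claim follows from lemma \ref{rn-bad}. A finitely axiomatizable class closed under subrings is defined by a single universal sentence, by the \L o\'s--Tarski theorem. This gives the second claim.
\end{proof}

\section{\(\mathsf B_2\)- and \(\mathsf G_2\)-graded groups}

Let \(\fa = \bigoplus_{\alpha \in \Phi \cup \{0\}} \fa_\alpha\) be a complex anticommutative algebra graded by the root lattice. We call it \textit{locally Lie} if the Jacobi identity holds in every subalgebra \(\fa_{w\Pi} = \bigoplus_{\alpha \in w\Pi} \fa_\alpha\). These subalgebras are then nilpotent Lie algebras. The groups \(\exp \fa_{w\Pi}\), given by the Baker--Campbell--Hausdorff formula, define a \((\Phi, \varnothing)\)-ring with \(P_\alpha = \fa_\alpha\).

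\begin{lemma}\label{obstruction}
Let \(\fa\) be a finite-dimensional locally Lie algebra with a realizable \((\Phi, \varnothing)\)-ring. Let \(X \in \fa_\gamma\), \(Y \in \fa_{-\gamma}\), and \(\Delta = [\ad X, \ad Y]\). Let \(A \in \fa_\alpha\) and \(A' \in \fa_\beta\), where the roots \(\alpha\), \(\beta\), \(\gamma\) are pairwise linearly independent. If \([A, A'] = 0\), then \([\Delta A, A'] + [A, \Delta A'] = 0\).
\end{lemma}
\begin{proof}
Let \(G\) be a realizing group, and let \(M_\pm\) be the sums of the root spaces on the two sides of \(\mathbb R\gamma\). The group \(L = \langle G_\gamma, G_{-\gamma}\rangle\) normalizes the subgroups \(\exp M_\pm \leq G\), and \(t_{\pm\gamma}(Z)\) acts on \(M_+ \oplus M_-\) as \(\exp \ad Z\). So the image of \(L\) in \(\mathrm{GL}(M_+ \oplus M_-)\) is generated by two connected algebraic subgroups. Hence it is itself a closed subgroup \cite[proposition 2.2]{borel}.

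Its Lie algebra contains \(\Delta\). Thus for every \(c \in \mathbb C\) some element of \(L\) acts as \(e^{c\Delta}\), and this operator preserves \(\fa_\alpha\) and \(\fa_\beta\). Since \(t_\alpha(A)\) and \(t_\beta(A')\) commute, so do \(t_\alpha(e^{c\Delta}A)\) and \(t_\beta(e^{c\Delta}A')\). Therefore \([e^{c\Delta}A, e^{c\Delta}A'] = 0\). Differentiate this at \(c = 0\).
\end{proof}

Let \(\fg\) be the complex simple Lie algebra of type \(\mathsf A_3\) with \(d = 2\), or of type \(\mathsf D_4\) with \(d = 3\). A diagram automorphism \(\sigma\) of order \(d\) gives the eigenspace decomposition \(\fg = \bigoplus_{j \in \mathbb Z / d} \fg^j\). The subalgebra \(\fg^0\) is simple of type \(\Phi = \mathsf B_2\) or \(\mathsf G_2\) respectively. For \(j \neq 0\) the weights of the \(\fg^0\)-module \(\fg^j\) are \(0\) and the short roots, each with multiplicity one \cite[\S 8.3]{kac}. We denote the weight spaces by \(\fg^j_\alpha\). Let \(G^0\) be the adjoint group of \(\fg^0\) with its usual root datum. It acts on \(\fg\) preserving all \(\fg^j\).

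Consider the twisted current algebra \(\fl = \bigoplus_{m \geq 0} \fg^m s^m \subseteq \fg[s]\). We deform its bracket by terms of lower degree:
\[
[Xs^m, Ys^n]' =
\begin{cases}
[X, Y]\,(s^2 + 1) & \text{if } d = 2 \text{ and } m = n = 1,\\
[X, Y]\,(s^{m + n} - s^{m + n - 3}) & \text{if } d = 3 \text{ and } m \equiv n \equiv 2 \pmod 3,\\
[X, Y]\,s^{m + n} & \text{otherwise.}
\end{cases}
\]
Denote the resulting algebra by \(\fl'\). The group \(G^0\) acts on it by automorphisms. In particular, \(\fg^0\) acts by derivations.

\begin{lemma}\label{deformed}
The algebra \(\fl'\) is locally Lie, and its \((\Phi, \varnothing)\)-ring comes from a \(\Phi\)-graded group with \(G_\Pi \cap G_{-\Pi} = 1\).
\end{lemma}
\begin{proof}
By the action of \(N\), it suffices to check the Jacobi identity for \(Xs^l\), \(Ys^m\), \(Zs^n\), where \(X\), \(Y\), \(Z\) are weight vectors of positive weights. If none of \(l\), \(m\), \(n\), \(l + m + n\) is divisible by \(d\), then all three terms vanish, because a sum of three positive short roots is never a short root.

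Let \(d = 2\). If at most one exponent is odd, then no deformed bracket occurs. There remains the case of even \(l\) and odd \(m\), \(n\). Here \([X, [Y, Z]] = 0\), since the only root that is a sum of two positive short roots is the highest one. The other two terms have a common factor depending only on \(l + m + n\), so they cancel as in \(\fg\).

Let \(d = 3\). The new bracket is \(\mathbb C[s^3]\)-bilinear. In the remaining cases either one of the exponents is divisible by \(3\), or \(l \equiv m \equiv n \pmod 3\). In each of these cases all three terms are multiplied by the same factor, \(1\) or \(1 - s^{-3}\). So \(\fl'\) is locally Lie.

Filter the root spaces by the degree in \(s\). For \(A \in P_{\alpha, r}\) and \(A' \in P_{\beta, r'}\), the commutator of \(\exp A\) and \(\exp A'\) lies in the exponential of the subalgebra \(\bigoplus_{i, j > 0} P_{i\alpha + j\beta, ir + jr'}\). This gives (F1). The action of \(G^0\) on \(\fl'\) gives (F2) and (F3).

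The deformation does not change top degree terms. So \(\bar U_v\) is the exponential of the subalgebra
\[
\bigoplus_{\alpha \in \Pi \cap \Phi_v} \fg^{\alpha(v)}_\alpha s^{\alpha(v)}
\]
of the undeformed algebra \(\fl\). Now \(\fl \otimes_{\mathbb C[s^d]} \mathbb C(s^d)\) is the Lie algebra of a quasi-split group over the field \(\mathbb C(s^d)\), with the relative root system \(\Phi\). The relative root subgroups of this group form a root datum \cite[\S 21]{borel}. Those indexed by the closed subsystem \(\Phi_v\) form a root datum of type \(\Phi_v\). Hence \(\bar U_v\) is anisotropic by lemma \ref{aniso}, and theorem \ref{exist} applies.
\end{proof}

\begin{theorem}\label{no-variety}
Let \(\Phi\) be of type \(\mathsf A_2\), \(\mathsf B_2\), or \(\mathsf G_2\). There is a \(\Phi\)-graded group whose \((\Phi, \varnothing)\)-ring has a non-realizable homomorphic image. In particular, the structures coordinatising \(\Phi\)-graded groups do not form a variety.
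\end{theorem}
\begin{proof}
For \(\mathsf A_2\), theorem \ref{free} gives a realizable ring mapping onto a non-alternative finite-dimensional \(\mathbb Q\)-algebra, and the latter is not realizable by lemma \ref{fin-dim}. For the other two types we find a finite-dimensional graded factor-algebra \(\fa\) of \(\fl'\) violating lemma \ref{obstruction}. This suffices by lemma \ref{deformed}.

Let \(\Phi = \mathsf B_2\). The terms of degree \(\geq 3\) span an ideal of \(\fl'\), with the factor-algebra
\[
\fa = \fg^0 \oplus \fg^1 s \oplus \fg^0 s^2.
\]
Take orthogonal short roots \(\alpha\), \(\beta\) and the long root \(\gamma = \alpha + \beta\). Here \(\fg = \mathfrak{so}_6\), \(\fg^1 = \mathbb C^5\), and the bracket \(\fg^1 \times \fg^1 \to \fg^0 = \Lambda^2\mathbb C^5\) is the exterior product up to a non-zero scalar. So we may choose \(A_j \in \fg^j_\alpha\) and \(A'_j \in \fg^j_\beta\) with \([A_0, A'_0] = -[A_1, A'_1] \neq 0\). Put
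\[
A = A_0\,(1 + s^2) + A_1 s, \qquad A' = A'_0 + A'_1 s.
\]
Then \([A, A']' = 0\), because \(\fg^1_\gamma = 0\). Take non-zero \(X \in \fg^0_\gamma\) and \(Y \in \fg^0_{-\gamma}\), and let \(H = [X, Y]\). The operator \(\Delta\) associated with \(X\) and \(Ys^2\) is the bracket with \(Hs^2\). Hence
\[
[\Delta A, A']' + [A, \Delta A']' = \gamma(H)\,[A_0, A'_0]\,s^2 \neq 0.
\]

Let \(\Phi = \mathsf G_2\) and \(\fa = \fl' / (s^3 - 1)\,\fl'\). This is the space \(\fg\) with its usual bracket, except that \([\fg^2, \fg^2]' = 0\).

We first note that for \(j \neq 0\) and non-zero \(H \in \fg^j_0\), the operator \(\ad H\) is invertible on the weight space of every short root. Indeed, this space is spanned by the root vectors of an orbit \(\{\delta, \sigma\delta, \sigma^2\delta\}\) of roots of \(\mathsf D_4\). The form \(\delta\) is real and is not \(\sigma\)-invariant, so it is non-zero on both complex conjugate lines \(\fg^1_0\) and \(\fg^2_0\). The values of \(\delta\), \(\sigma\delta\), \(\sigma^2\delta\) at \(H\) differ by roots of unity.

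Take short roots \(\alpha\), \(\beta\) such that \(\gamma = \alpha + \beta\) is short, and non-zero \(A \in \fg^2_\alpha\), \(A' \in \fg^2_\beta\). Then \([A, A']' = 0\). On the other hand, let \(Z \in \fg^0_{-\alpha}\) be non-zero. We have \(0 \neq [Z, A] \in \fg^2_0\) by the representation theory of \(\mathfrak{sl}_2\), and \([Z, A'] = 0\) since \(\beta - \alpha\) is long. So \([Z, [A, A']] = [[Z, A], A'] \neq 0\), and \([A, A'] \neq 0\) in \(\fg\).

Now take non-zero \(X \in \fg^0_\gamma\) and \(Y \in \fg^1_{-\gamma}\). Then \(H = [X, Y] \in \fg^1_0\) is non-zero and \(\Delta = \ad H\). Since \(\Delta A, \Delta A' \in \fg^0\), we get
\[
[\Delta A, A']' + [A, \Delta A']' = [H, [A, A']] \neq 0. \qedhere
\]
\end{proof}

All three homomorphisms in this proof commute with the action of the standard Weyl elements. So the conclusion does not change if these elements and their actions are included in the signature, as is done in rank \(\geq 3\).

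\end{document}
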